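\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
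\newcommand{\bX}{\mathbf{X}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDel}{\mathbf{\Delta}}
\newcommand{\vst}{v_{\mathsf{st}}}
\newcommand{\ved}{v_{\mathsf{ed}}}

\title{Error Reduction for Regular Branching Programs via Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hoza, Lyu, Tal and Wu (FOCS 2023) and Chattopadhyay and Liao (ITCS 2024) developed error reduction frameworks that give two results for regular read-once branching programs of length $n$ and width $w$:
\begin{itemize}
\item an explicit weighted pseudorandom generator with error $\eps$ and seed length
\[\tilde O\bigl(\log(n)(\log(w)+\sqrt{\log(1/\eps)})+\log(1/\eps)\bigr);\]
\item a deterministic algorithm that finds the acceptance probability up to $\pm\eps$ in space
\[\tilde O(\log(nw)\log\log(1/\eps)),\]
as first obtained by Ahmadinejad et al.\ (FOCS 2020).
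\end{itemize}
We derive both from one short lemma. We consider a matrix polynomial whose value at $0$ is a crude approximation of the random walk matrix and whose value at $1$ is the matrix itself. A convexity argument shows that this polynomial is a contraction on a complex disc, so its coefficients decay geometrically.

The proof carries no error bounds through its induction, and it uses no earlier theorem about the accuracy of a base generator or of derandomized squaring. It also gives the singular-value approximation that Chattopadhyay and Liao obtained in the same space bound.
\end{abstract}

\section{Introduction}

Derandomizing a space-bounded algorithm comes down to estimating the acceptance probability of a read-once branching program (ROBP).

\begin{definition}[ROBPs]
An ROBP $B$ of length $n$ and width $w$ over an alphabet $\Sigma$ consists of a start state $v_0\in[w]$, a set of accepting states, and maps $B_1,\dots,B_n:[w]\times\Sigma\to[w]$. An input $x\in\Sigma^n$ determines the states $v_i=B_i(v_{i-1},x_i)$. We put $B(x)=1$ when $v_n$ is accepting and $B(x)=0$ when it is not. The alphabet is $\{0,1\}$ unless we say otherwise.
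\end{definition}

\subsection{Weighted PRGs}

Nisan's pseudorandom generator (PRG) \cite{Nis92} fools ROBPs with error $\eps$ and seed length $O(\log(n)\log(nw/\eps))$. Braverman, Cohen and Garg \cite{BCG20} found that the dependence on $\eps$ improves if the outputs may carry signed weights.

\begin{definition}[WPRGs]
A pair of maps $\rho:\{0,1\}^d\to\bbR$ and $G:\{0,1\}^d\to\{0,1\}^n$ is an \emph{$\eps$-weighted PRG} ($\eps$-WPRG) for a class of programs if every $B$ in the class satisfies
\[\abs{\E_s[\rho(s)B(G(s))]-\E_x[B(x)]}\le\eps,\]
where $s$ and $x$ are uniform. Its \emph{seed length} is $d$, and it is \emph{explicit} if both maps are computable in space $O(d)$.
\end{definition}

The later constructions \cite{CL20,CDRST21,PV21} work by \emph{error reduction}: they combine several runs of a moderately accurate PRG so that most of the error cancels.

\subsection{Regular branching programs}

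\begin{definition}[Regular ROBPs]
An ROBP is \emph{regular} if each map $B_i:[w]\times\{0,1\}\to[w]$ is two-to-one.
\end{definition}

For these programs, Braverman, Rao, Raz and Yehudayoff \cite{BRRY14} showed that the INW generator \cite{INW94} needs a seed of only $O(\log(n)(\log\log(n)+\log(w/\eps)))$ bits. An algorithm that may inspect the program can do much better, as Ahmadinejad, Kelner, Murtagh, Peebles, Sidford and Vadhan proved.

\begin{theorem}[\cite{AKMPSV20}]\label{thm:white}
Given a regular ROBP $B$ of length $n$ and width $w$, the value $\E_x[B(x)]$ can be approximated deterministically to within $\pm\eps$ in space $\tilde O(\log(nw)\log\log(1/\eps))$.
\end{theorem}

\subsection{Error reduction for regular branching programs}

Error reduction for general programs starts from error below $1/n$, at which point the advantage of \cite{BRRY14} is gone. Chen, Hoza, Lyu, Tal and Wu overcame this by combining Richardson iteration with shortcuts along dyadic intervals. They reproved Theorem~\ref{thm:white} and obtained the following generator.

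\begin{theorem}[\cite{CHLTW23}]\label{thm:wprg}
Regular ROBPs of length $n$ and width $w$ have an explicit $\eps$-WPRG of seed length
\[\tilde O\Bigl(\log(n)\bigl(\log(w)+\sqrt{\log(1/\eps)}\bigr)+\log(1/\eps)\Bigr).\]
\end{theorem}

Chattopadhyay and Liao then proved both theorems from the binary recursion of \cite{CL20}. They also strengthened the first one to singular-value (SV) approximation \cite{APPSV23}, which we define in Section~\ref{sec:sv}.

\begin{theorem}[\cite{CL24}]\label{thm:sv}
Given a regular ROBP of length $n$ and width $w$, an $\eps$-SV approximation of its random walk matrix can be computed deterministically in space $\tilde O(\log(nw)\log\log(1/\eps))$.
\end{theorem}

Chen and Ta-Shma \cite{CT25} and Cheng and Wu \cite{CW26} have since improved the lower-order factors in Theorem~\ref{thm:wprg}. They keep the error reduction of \cite{CHLTW23} and change how seeds are reused afterwards, a step that we do not optimize. A recent preprint \cite{Ope26} claims that $\mathsf{L}=\mathsf{BPL}$; we make no use of it.

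\subsection{Our contribution}

We give a simpler proof of Theorems~\ref{thm:white}, \ref{thm:wprg} and~\ref{thm:sv}.

The proofs in \cite{CHLTW23,CL24} have two stages. They start from a theorem saying that the error of a base approximation is proportional to the mixing in the program, and then follow that guarantee through the error reduction. Each stage is done twice, with the weights of \cite{BRRY14} for the generator and with SV approximation for the algorithm. For the algorithm, \cite{CHLTW23} needs a specially designed seminorm. In \cite{CL24}, both analyses are inductions on length and precision with a tuned sequence of errors, and the space bound needs a second recursion together with a proof that the two recursions agree.

We replace the two stages, in both settings, by Lemma~\ref{lem:main}. Its induction hypothesis says only that a matrix has norm at most $1$. Its assumption concerns a single expander step and is checked directly. Beyond elementary analysis, we quote only the existence of explicit expanders and standard facts about space-bounded arithmetic.

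The new part is this analysis. The matrix that we compute is the one used in \cite{CHLTW23,CL24} (see Remark~\ref{rem:same}). The base constructions are the INW generator \cite{INW94} and the derandomized product of Rozenman and Vadhan \cite{RV05}. The potential in Section~\ref{sec:wprg} comes from \cite{BRRY14}, and the final reuse of seeds comes from \cite{CDRST21,PV21}. The analytic tools are the classical inequalities of Cauchy, Harnack and Carath\'eodory, which we derive where they are used.

\subsection{Organization}

Section~\ref{sec:setup} defines the polynomial and explains the idea, and Section~\ref{sec:main} proves the main lemma. Theorem~\ref{thm:wprg} is proved in Section~\ref{sec:wprg}, and Theorems~\ref{thm:white} and~\ref{thm:sv} in Section~\ref{sec:white}.

\section{General Setup and Proof Overview}\label{sec:setup}

\paragraph{Notation.}
Logarithms are in base $2$, and $\eps\le1/4$ is a power of $1/2$. We write $\circ$ for concatenation and $x_{[\le j]}$ for the first $j$ symbols of $x$. Vectors may be complex. A norm on $\bbC^w$ induces an operator norm on matrices, which we denote by the same symbol. A \emph{contraction} is a matrix of norm at most $1$. The letter $\omega$ always denotes a uniformly random point of the complex unit circle.

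\subsection{ROBPs and matrices}

Fix a program $B$. By appending steps that do nothing, assume that $n=2^T$ with $T\ge1$. Let $\bM_i(b)$ be the $0/1$ matrix with a $1$ in position $(u,B_i(u,b))$ for each state $u$, and let $\bM_i=\E_b[\bM_i(b)]$. For an interval $I=(\ell,r]=\{\ell+1,\dots,r\}$ and a string $x$ indexed by $I$, put
\[\bM_I(x)=\bM_{\ell+1}(x_{\ell+1})\cdots\bM_r(x_r),\qquad \bM_I=\bM_{\ell+1}\cdots\bM_r.\]
Empty products are the identity $\Id$. All these matrices are stochastic, so they are contractions for $\norm{\cdot}_\infty$. The \emph{random walk matrix} of $B$ is $\bM=\bM_{[n]}$. If $\vst$ and $\ved$ are the indicator vectors of the start state and of the accepting set, then $\E_x[B(x)]=\vst^\top\bM\ved$.

\subsection{Recursion}

An interval $I=(\ell,\ell+2^t]\subseteq[n]$ is \emph{dyadic of level $t$} if $2^t$ divides $\ell$. For $t\ge1$ we call its left and right halves $I^-$ and $I^+$. Suppose we have a \emph{base matrix} $\bP_I$ for every dyadic $I$, with $\bP_{\{i\}}=\bM_i$. The \emph{local error} at an interval of positive level is
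\[\bE_I=\bP_I-\bP_{I^-}\bP_{I^+}.\]
We scale all local errors by a common factor, defining matrix polynomials by
\begin{equation}\label{eq:rec}
\bF_{\{i\}}(z)=\bM_i,\qquad \bF_I(z)=\bF_{I^-}(z)\,\bF_{I^+}(z)+(1-z)\,\bE_I.
\end{equation}
Then $\bF_I(0)=\bP_I$ and $\bF_I(1)=\bM_I$. Write
\[\bF(z)=\bF_{[n]}(z)=\sum_{j\ge0}\bC_jz^j,\qquad \bA_k=\bC_0+\dots+\bC_k.\]
The sum of all the coefficients is $\bM$, and the partial sum $\bA_k$ is our approximation. Since $\deg\bF\le n$, we have $\bA_n=\bM$.

\subsection{Proof overview}

If $\bF$ is a contraction throughout the disc $|z|\le R$, then Cauchy's estimate gives $\norm{\bC_j}\le R^{-j}$, and $\bA_k$ is very close to $\bM$. So we only need to bound a norm.

Products of contractions are contractions, so the only trouble in \eqref{eq:rec} is the added term. The triangle inequality would charge us for it at each of the $n-1$ intervals. Instead we use a property of any polynomial that is a contraction on a disc: at an interior point, its value is a convex combination of its value at the center and some other contraction. We will check directly that the value at the center can absorb a large multiple of $\bE_I$ and remain a contraction. Thus adding the local error does not push the norm above $1$, provided that we shrink the disc a little. The disc shrinks once per level, that is, only $\log n$ times.

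\subsection{Expanders and small-space computation}

The Margulis--Gabber--Galil graph on $\mathbb{Z}_N^2$ is defined by eight explicit affine permutations. Its nontrivial normalized eigenvalues are bounded in absolute value by a constant less than $1$ (\cite{GG81}; see \cite[Section~8]{HLW06}). Taking $N=2^{m/2}$ and an even power of this graph gives the following.

\begin{fact}\label{fact:exp}
For each $0<\lambda\le1/2$ there is an even $q=O(\log(1/\lambda))$ with this property. For every even $m\ge2$ there are permutations $\Gamma_e$ of $\{0,1\}^m$, indexed by $e\in\{0,1\}^q$ and computable in space $O(m+q)$, such that
\[\norm{\bH-\bJ}_2\le\lambda,\qquad\text{where }\bH[s,s']=\Pr_e[\Gamma_e(s)=s']\text{ and }\bJ[s,s']=2^{-m}.\]
\end{fact}

Given $\lambda$ and an even $m_0$, we use the seed spaces $S_t=\{0,1\}^{m_t}$ with $m_t=m_0+tq$. An element of $S_t$ is a pair $(s,e)$ with $s\in S_{t-1}$ and $e\in\{0,1\}^q$.

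Space means work space, excluding the read-only input and the write-only output. We use two standard facts (see \cite[Chapter~4]{AB09} and \cite{MRSV17}).

\begin{fact}\label{fact:space}
\textup{(a)} Two algorithms can be composed in space proportional to the sum of their space bounds and the logarithm of the intermediate output length.
\textup{(b)} The product of $p\ge2$ square matrices of dimension $N$, with $b$-bit dyadic rational entries, can be computed exactly in space $O(\log(p)\log(pNb))$. Their sum can be computed in space $O(\log(pNb))$.
\end{fact}

\section{Error Reduction}\label{sec:main}

Every matrix polynomial $\bG(z)=\sum_j\bG_jz^j$ satisfies the formulas of Cauchy and Poisson,
\begin{equation}\label{eq:cp}
\bG_j=\E_\omega\bigl[\bar\omega^j\,\bG(\omega)\bigr],\qquad
\bG(a)=\E_\omega\bigl[p_a(\omega)\,\bG(\omega)\bigr]\quad(|a|<1),
\end{equation}
where
\begin{equation}\label{eq:kernel}
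p_a(\omega)=1+\sum_{j\ge1}\bigl(a^j\bar\omega^j+\bar a^j\omega^j\bigr)=\frac{1-|a|^2}{|\omega-a|^2}\ \ge\ \frac{1-|a|}{1+|a|}.
\end{equation}
Both formulas follow from $\E[\omega^j]=0$ for $j\ne0$, as does $\E[p_a(\omega)]=1$.

\begin{lemma}[main]\label{lem:main}
Fix a norm on $\bbC^w$, a radius $R\ge2$ and a center $c\in\{0,1\}$. Suppose that every $\bM_i$ is a contraction, and that every dyadic $I$ of positive level satisfies
\begin{equation}\label{eq:hyp}
\norm{\bF_{I^-}(c)\,\bF_{I^+}(c)+\zeta\,\bE_I}\le1\qquad\text{for all }\zeta\in\bbC\text{ with }|\zeta|\le24RT.
\end{equation}
Then $\norm{\bF(z)}\le1$ for all $|z|\le R$, and $\norm{\bA_k-\bM}\le R^{-k}$ for all $k\ge0$.
\end{lemma}

The product in \eqref{eq:hyp} is just $\bP_{I^-}\bP_{I^+}$ if $c=0$, and $\bM_I$ if $c=1$.

\begin{proof}
Let $R_t=(3-t/T)R$ and $\theta=1/(6T)$. We show by induction on the level $t$ of $I$ that $\bF_I(z)$ is a contraction whenever $|z-c|\le R_t$. For $t=0$ this is assumed.

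Let $t\ge1$ and $\bG=\bF_{I^-}\bF_{I^+}$. By induction, $\bG$ is a contraction on the circle of radius $R_{t-1}$ about $c$. Take $z$ with $|z-c|\le R_t$, and put $a=(z-c)/R_{t-1}$. By \eqref{eq:cp},
\[\bG(z)-\theta\,\bG(c)=\E_\omega\bigl[(p_a(\omega)-\theta)\,\bG(c+R_{t-1}\omega)\bigr].\]
By \eqref{eq:kernel}, $p_a\ge(R_{t-1}-R_t)/(R_{t-1}+R_t)\ge\theta$. So the weights $p_a-\theta$ are nonnegative with mean $1-\theta$, and
\[\norm{\bF_I(z)}\le\norm{\bG(z)-\theta\,\bG(c)}+\theta\norm{\bG(c)+\frac{1-z}{\theta}\,\bE_I}\le(1-\theta)+\theta=1.\]
Here \eqref{eq:hyp} applies because $|1-z|\le1+3R\le4R$. This completes the induction.

The last disc, $|z-c|\le2R$, contains the disc $|z|\le R$. Hence $\bC_j=R^{-j}\E[\bar\omega^j\bF(R\omega)]$ has norm at most $R^{-j}$, and $\norm{\bA_k-\bM}\le\sum_{j>k}R^{-j}\le R^{-k}$.
\end{proof}

To compute $\bA_k$ we need a formula for the coefficients. Any two dyadic intervals are nested or disjoint, so the maximal dyadic intervals contained in $(\ell,r]$ partition it. There are at most $2T$ of them, because among the intervals of a given level inside $(\ell,r]$ only the first and the last can be maximal. Define two block matrices, with $w\times w$ blocks indexed by $0,\dots,n$:
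\begin{itemize}
\item for $\ell\le r$, the block $\bX[\ell,r]$ is the left-to-right product of $\bP_K$ over the maximal dyadic intervals $K\subseteq(\ell,r]$;
\item if $(\ell,r]$ is dyadic of positive level, then $\bE[\ell,r]=\bE_{(\ell,r]}$.
\end{itemize}
All other blocks are zero.

\begin{lemma}\label{lem:coef}
For every $j\ge0$, we have $\bC_j=\bigl((-\bX\bE)^j\bX\bigr)[0,n]$.
\end{lemma}

\begin{proof}
Let $\bW$ have blocks $\bW[i-1,i]=\bM_i$ and zeros elsewhere. The matrix $\bW+(1-z)\bE$ is strictly upper triangular. Expanding a finite geometric series, we see that the block
\[\bigl(\Id-\bW-(1-z)\bE\bigr)^{-1}[\ell,r]\]
is a sum over the partitions of $(\ell,r]$ into dyadic intervals. A partition contributes the ordered product of $\bM_i$ for its parts $\{i\}$ and $(1-z)\bE_K$ for its longer parts $K$.

A partition of a dyadic interval $I$ either has one part or splits into partitions of $I^-$ and $I^+$. So for dyadic $I$ the sum obeys \eqref{eq:rec} and equals $\bF_I(z)$. For a general interval, every partition refines the one into maximal dyadic intervals $K$, so the sum is the product of the $\bF_K(z)$. Setting $z=0$ gives $(\Id-\bW-\bE)^{-1}=\bX$. Therefore $\bF(z)$ is the $[0,n]$ block of
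\[(\bX^{-1}+z\bE)^{-1}=\sum_{j\ge0}z^j(-\bX\bE)^j\bX.\qedhere\]
\end{proof}

\begin{remark}\label{rem:same}
Since $-\bX\bE=\Id-\bX(\Id-\bW)$, the matrix $\bA_k$ is the output of Richardson iteration with the shortcut preconditioner $\bX$ of \cite{CHLTW23}. Also, $\bF(z)/(1-z)$ is the generating function of the $\bA_k$, and dividing \eqref{eq:rec} by $1-z$ yields the recursion of \cite{CL20,CL24}. We do not use either observation.
\end{remark}

\section{WPRG for Regular ROBPs}\label{sec:wprg}

The \emph{INW generator} over $\Sigma=\{0,1\}^a$ with parameter $\lambda$ is the following sequence of maps $G_t:S_t\to\Sigma^{2^t}$. Let $m_0\in\{a,a+1\}$ be even, let $G_0(s)$ be the first $a$ bits of $s$, and let
\[G_t(s,e)=G_{t-1}(s)\circ G_{t-1}(\Gamma_e(s)).\]
To find one output symbol, descend the recursion and overwrite $s$ by $\Gamma_e(s)$ at each right turn. This takes space $O(m_t)$. In this section the base matrix of an interval $I$ of level $t$ is
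\[\bP_I=\E_{s\in S_t}\bigl[\bM_I(G_t(s))\bigr].\]

The next lemma is the usual expander mixing step of \cite{INW94}. A two-sided version for permutation programs appears in \cite{CDG26}.

\begin{lemma}\label{lem:inw}
For any ROBP over $\Sigma$, regular or not, any dyadic $I$ of positive level, and all $y,\mu\in\bbC^w$,
\[\norm{\bE_Iy}_\infty\le\lambda w\cdot\max_x\norm{\bM_{I^+}(x)y-\mu}_\infty.\]
Moreover, $\norm{\bP_{[n]}-\bM}_\infty\le\lambda wn$.
\end{lemma}

\begin{proof}
Let $I$ have level $t$, and fix a state $u$. For each state $v$ define vectors indexed by $s\in S_{t-1}$:
\[\alpha_v[s]=\bM_{I^-}(G_{t-1}(s))[u,v],\qquad\beta_v[s]=\bigl(\bM_{I^+}(G_{t-1}(s))y-\mu\bigr)[v].\]
As $\bH-\bJ$ annihilates constant vectors,
\[(\bE_Iy)[u]=\frac1{|S_{t-1}|}\sum_v\alpha_v^\top(\bH-\bJ)\beta_v.\]
Since $\alpha_v$ is a $0/1$ vector, state $v$ contributes at most $\lambda\norm{\beta_v}_\infty$ in absolute value. This proves the first claim.

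Taking $\mu=0$ gives $\norm{\bE_I}_\infty\le\lambda w$. The second claim follows by applying
\[\bP_I-\bM_I=\bE_I+(\bP_{I^-}-\bM_{I^-})\bP_{I^+}+\bM_{I^-}(\bP_{I^+}-\bM_{I^+})\]
at each of the $n-1$ intervals of positive level.
\end{proof}

From now on $B$ is binary and regular. We use the potential $\Phi(y)=\sum_{u,v\in[w]}|y[u]-y[v]|$. The following inequality is essentially from \cite{BRRY14}.

\begin{lemma}\label{lem:pot}
For every interval $I$, every $x\in\{0,1\}^I$ and every $y\in\bbC^w$,
\[\norm{(\bM_I(x)-\bM_I)y}_\infty\le\Phi(y)-\Phi(\bM_Iy).\]
\end{lemma}

\begin{proof}
First let $I=\{i\}$, and write $y_{u,b}=y[B_i(u,b)]$. By regularity,
\[\Phi(y)=\frac14\sum_{u,v}\sum_{b,b'}|y_{u,b}-y_{v,b'}|.\]
The terms with $u\ne v$ total at least $\Phi(\bM_iy)$, by the triangle inequality. The terms with $u=v$ total $\frac12\sum_u|y_{u,0}-y_{u,1}|=\norm{(\bM_i(x_i)-\bM_i)y}_1$. This proves the claim for one step.

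For $I=(\ell,r]$, put $y_i=\bM_{(i,r]}y$. Then
\[(\bM_I(x)-\bM_I)y=\sum_{i\in I}\bM_{\ell+1}(x_{\ell+1})\cdots\bM_{i-1}(x_{i-1})\,(\bM_i(x_i)-\bM_i)\,y_i.\]
The $i$-th term has $\infty$-norm at most $\Phi(y_i)-\Phi(y_{i-1})$, and these bounds telescope.
\end{proof}

Define a norm by $\norm{y}_\Phi=\norm{y}_\infty+\Phi(y)$. It satisfies $\norm{y}_\infty\le\norm{y}_\Phi\le2w^2\norm{y}_\infty$.

\begin{lemma}\label{lem:blackbox}
If $R\ge2$ and $\lambda=1/(48w^3RT)$, then the assumptions of Lemma~\ref{lem:main} hold for $\norm{\cdot}_\Phi$ with $c=1$.
\end{lemma}

\begin{proof}
Fix $I$ and $y$, and let $\delta=\Phi(y)-\Phi(\bM_Iy)$, which is nonnegative by Lemma~\ref{lem:pot}. We have
\[\norm{\bM_Iy}_\Phi\le\norm{y}_\Phi-\delta,\]
so in particular each $\bM_i$ is a contraction. If $I$ has positive level, Lemma~\ref{lem:inw} with $\mu=\bM_{I^+}y$ and Lemma~\ref{lem:pot} give
\[\norm{\bE_Iy}_\infty\le\lambda w\bigl(\Phi(y)-\Phi(\bM_{I^+}y)\bigr)\le\lambda w\delta.\]
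For $|\zeta|\le24RT$ it follows that $\norm{\zeta\bE_Iy}_\Phi\le24RT\cdot2w^2\cdot\lambda w\delta=\delta$. Hence $\norm{(\bM_I+\zeta\bE_I)y}_\Phi\le\norm{y}_\Phi$.
\end{proof}

\subsection{Final WPRG construction}

It remains to write $\bA_k$ as a signed sum of products of base matrices, and to generate the seeds of each product with a second INW generator, as in \cite{CDRST21,PV21,CHLTW23}.

\begin{proof}[Proof of Theorem~\ref{thm:wprg}]
Take $k=\lceil\sqrt{\log(1/\eps)}\rceil$, $R=4w^22^k$ and $\lambda=1/(48w^3RT)$. By Lemmas~\ref{lem:main} and~\ref{lem:blackbox},
\begin{equation}\label{eq:trunc}
\abs{\vst^\top(\bA_k-\bM)\ved}\le R^{-k}\norm{\ved}_\Phi\le2w^2R^{-k}\le\eps/2.
\end{equation}
By Lemma~\ref{lem:coef},
\[\bA_k=\sum_{j=0}^k(-1)^j\sum_{I_1,\dots,I_j}\bX[0,\ell_1]\,\bE_{I_1}\,\bX[r_1,\ell_2]\cdots\bE_{I_j}\,\bX[r_j,n],\]
where the $I_i=(\ell_i,r_i]$ are disjoint dyadic intervals of positive level, listed from left to right. Substitute $\bE_I=\bP_I-\bP_{I^-}\bP_{I^+}$ and the definition of $\bX$. Each resulting term has the form $\pm\bP_{K_1}\cdots\bP_{K_p}$, where $K_1,\dots,K_p$ partition $[n]$ in order and $p\le2T(k+1)+2k\le6kT$.

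A term is determined by at most $k$ intervals and a choice of one summand of $\bE_I$ for each. Padding with blanks, we encode it by a string $\tau$ of $k$ fields with $2n$ possible values each. There are $N=(2n)^k$ such strings. Let $\sigma_\tau$ be the sign of the term encoded by $\tau$. If $\tau$ encodes no term, give it $\sigma_\tau=0$ and the one-part partition. The signs and partitions do not depend on $B$, and can be read off from $\tau$ in space $O(kT)$.

Let $h$ be the least power of $2$ with $h\ge6kT$. For $s_1,\dots,s_h\in S_T$, define
\[g_\tau(s_1,\dots,s_h)=G_T(s_1)_{[\le|K_1|]}\circ\dots\circ G_T(s_p)_{[\le|K_p|]}.\]
The first $2^t$ bits of $G_T(s)$ are the output of $G_t$ on a prefix of $s$. So $B(g_\tau(\cdot))$ is computed by an ROBP of length $h$ and width $w$ over the alphabet $S_T$, whose random walk matrix is $\bP_{K_1}\cdots\bP_{K_p}$. Let $G'$ be the INW generator over $S_T$ with output length $h$ and parameter $\lambda'=\eps/(2whN)$. By Lemma~\ref{lem:inw}, it fools each of these programs with error at most $\eps/(2N)$. Our WPRG is
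\[\rho(\tau,s)=N\sigma_\tau,\qquad G(\tau,s)=g_\tau(G'(s)).\]
Summing over the $N$ strings $\tau$, we find that $\E[\rho(\tau,s)B(G(\tau,s))]$ is within $\eps/2$ of $\vst^\top\bA_k\ved$. By \eqref{eq:trunc}, it is within $\eps$ of $\E_x[B(x)]$.

We have $m_T=O(T(\log w+k+\log T))$, so the seed length is
\[d=\log N+m_T+O\bigl(\log(h)\log(1/\lambda')\bigr)=O\Bigl(T\log w+\bigl(kT+\log(w/\eps)\bigr)\log h\Bigr).\]
Since $T=\log n$, $k=O(\sqrt{\log(1/\eps)})$ and $h=O(kT)$, this is the claimed bound. Decoding $\tau$ and evaluating the two INW generators take space $O(d)$, so the WPRG is explicit.
\end{proof}

\section{Non-black-box Derandomization for Regular ROBPs}\label{sec:white}

We now take the base matrices from derandomized products \cite{RV05}. Let $\lambda=1/(48T)$ and $m_0=2$. For each dyadic $I$ of level $t$ we define a permutation $\pi_I$ of $[w]\times S_t$.
\begin{itemize}
\item For $I=\{i\}$, the map sends $(u,b,b')$ to $(v,\hat b,b')$. Here $v=B_i(u,b)$, and $\hat b$ indicates whether $(u,b)$ is the first or the second preimage of $v$. This is a permutation by regularity. The bit $b'$ only makes $m_0$ even.
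\item For $t\ge1$, on input $(u,s,e)$, apply $\pi_{I^-}$ to $(u,s)$, then replace $s$ by $\Gamma_e(s)$, and then apply $\pi_{I^+}$ to $(u,s)$. The string $e$ is unchanged.
\end{itemize}
Let $\bP_I[u,v]$ be the probability, over a uniform $s\in S_t$, that $\pi_I(u,s)$ has first coordinate $v$. Note that $\bP_{\{i\}}=\bM_i$.

\begin{lemma}\label{lem:whitebox}
The assumptions of Lemma~\ref{lem:main} hold for $\norm{\cdot}_2$ with $R=2$ and $c=0$.
\end{lemma}

\begin{proof}
Each $\bM_i$ is doubly stochastic, and hence a contraction. Let $I$ have level $t\ge1$, and let $\bPi_\pm$ be the permutation matrices of $\pi_{I^\pm}$. Let $\bV=\Id_w\otimes\mathbf{1}/\sqrt{|S_{t-1}|}$, where $\mathbf 1$ is the all-ones column indexed by $S_{t-1}$. Then $\norm{\bV}_2=1$ and $\bV\bV^\top=\Id_w\otimes\bJ$. By construction,
\[\bP_{I^\pm}=\bV^\top\bPi_\pm\bV,\qquad\bP_I=\bV^\top\bPi_-(\Id_w\otimes\bH)\bPi_+\bV.\]
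Therefore
\[\bP_{I^-}\bP_{I^+}+\zeta\bE_I=\bV^\top\bPi_-\Bigl(\Id_w\otimes\bigl(\bJ+\zeta(\bH-\bJ)\bigr)\Bigr)\bPi_+\bV.\]
The matrix $\bJ+\zeta(\bH-\bJ)$ fixes the constant vectors. It preserves their orthogonal complement, on which its norm is at most $|\zeta|\lambda$. So for $|\zeta|\le48T$ every factor on the right has norm at most $1$.
\end{proof}

\subsection{Space-efficient implementation}

\begin{proof}[Proof of Theorem~\ref{thm:white}]
Let $k=\min\{n,\lceil\log(6\sqrt w/\eps)\rceil\}$, and output $\vst^\top\bA_k\ved$. If $k=n$, this is exact. Otherwise Lemmas~\ref{lem:main} and~\ref{lem:whitebox} bound the error by $2^{-k}\norm{\vst}_2\norm{\ved}_2\le2^{-k}\sqrt w\le\eps$.

We compute $\bA_k$ exactly, in three stages.
\begin{enumerate}
\item \emph{The base matrices.} The recursion for $\pi_I$ updates one register $(u,s)$ in place and keeps $O(1)$ further bits per level. Enumerating the seeds gives each entry of $\bP_I$ as a dyadic rational with $O(m_T)$ bits. The space used is $O(\log(nw)+m_T)$, where $m_T=O(T\log(2T))$.
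\item \emph{The matrices $\bX$ and $\bE$.} Each nonzero block is a product of at most $2T$ base matrices, or a difference of two such products. By Fact~\ref{fact:space}(b) this takes space $O(\log(2T)\log(nw))$. The entries have $O(Tm_T)$ bits.
\item \emph{The sum $\sum_{j\le k}(-\bX\bE)^j\bX$.} Its $[0,n]$ block is $\bA_k$, by Lemma~\ref{lem:coef}. Each term is a product of at most $2k+1$ matrices of dimension $(n+1)w$. Since $k\le n$, this takes space $O(\log(2k)\log(nw))$.
\end{enumerate}
Every stage has output length polynomial in $nw$. By Fact~\ref{fact:space}(a), the total space, including the final sum of entries, is
\[O\bigl(\log(nw)\log\log(nw/\eps)\bigr)=\tilde O(\log(nw)\log\log(1/\eps)).\qedhere\]
\end{proof}

\subsection{SV approximation}\label{sec:sv}

We use the definition of \cite{APPSV23} in the form adopted by \cite{CL24}, which allows the approximation to have negative entries.

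\begin{definition}[SV approximation]
Write $D(\bM,y)=\norm{y}_2^2-\norm{\bM y}_2^2$. A real matrix $\bA$ is an \emph{$\eps$-SV approximation} of a doubly stochastic matrix $\bM$ if
\[\abs{x^\top(\bA-\bM)y}\le\frac\eps2\bigl(D(\bM^\top,x)+D(\bM,y)\bigr)\qquad\text{for all }x,y\in\bbR^w.\]
\end{definition}

The matrix $\bA_k$ computed above already has this property. To see it, we replace Cauchy's estimate by Carath\'eodory's estimate for nonnegative harmonic functions, and then polarize. The intermediate inequality \eqref{eq:uc} is of the unit-circle type studied in \cite{AKMPSV20,APPSV23}.

\begin{proof}[Proof of Theorem~\ref{thm:sv}]
Let $\bDel=\bA_k-\bM$. We may assume $k<n$, so that $6\cdot2^{-k}\le\eps$. For $\xi,\eta\in\bbC^w$, put
\[Q(z)=\norm{\xi}_2^2+\norm{\eta}_2^2-2\operatorname{Re}\bigl(\xi^*\bF(z)\eta\bigr).\]
Since $\bF(z)$ is a contraction for $|z|\le2$, we have $Q\ge0$ there. By \eqref{eq:cp} and \eqref{eq:kernel},
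\[Q(1)=\E_\omega[p_{1/2}(\omega)Q(2\omega)]\ge\tfrac13\E_\omega[Q(2\omega)].\]
Thus for $j\ge1$,
\[2^j\abs{\xi^*\bC_j\eta}=\abs{\E_\omega[\bar\omega^jQ(2\omega)]}\le\E_\omega[Q(2\omega)]\le3Q(1).\]
Summing over $j>k$ gives
\begin{equation}\label{eq:uc}
\abs{\xi^*\bDel\eta}\le\frac\eps2\Bigl(\norm{\xi}_2^2+\norm{\eta}_2^2-2\operatorname{Re}(\xi^*\bM\eta)\Bigr).
\end{equation}
Given $x,y\in\bbR^w$, take $\xi=x+\omega\bM y$ and $\eta=\bM^\top x+\omega y$. Averaging over $\omega$, we get
\begin{align*}
\E[\bar\omega\,\xi^*\bDel\eta]&=x^\top\bDel y,\\
\E\bigl[\norm{\xi}_2^2+\norm{\eta}_2^2\bigr]&=\norm{x}_2^2+\norm{\bM y}_2^2+\norm{\bM^\top x}_2^2+\norm{y}_2^2,\\
\E[\xi^*\bM\eta]&=\norm{\bM^\top x}_2^2+\norm{\bM y}_2^2.
\end{align*}
So the average of \eqref{eq:uc} yields $\abs{x^\top\bDel y}\le\frac\eps2\bigl(D(\bM^\top,x)+D(\bM,y)\bigr)$. The space needed to compute $\bA_k$ was bounded in the proof of Theorem~\ref{thm:white}.
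\end{proof}

\end{document}
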